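\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Gr}{{\textstyle\int}}
\newcommand{\LH}{\mathbf{L}^{\mathrm{H}}}

\title{Right fractions in categories of fibrant objects:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

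\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Low's theorem that every category of fibrant objects
admits a homotopy calculus of right fractions in the sense of Dwyer and Kan.
The theorem is reduced to the homotopy invariance of certain category-valued
functors, which follows from Ken Brown's lemma. Factorisations are neither
assumed to be functorial nor shown to be homotopically unique.
\end{abstract}

\section*{Introduction}

A category with weak equivalences presents an $(\infty,1)$-category, whose
hom-spaces are described by the hammock localisation of \citet{DK}. That
description involves zigzags of every length. Dwyer and Kan also found a
condition, the homotopy calculus of right fractions, under which it is enough
to consider zigzags of the form
\[
X \xleftarrow{\ \simeq\ } \bullet \longrightarrow Y ,
\]
often called cocycles. For a category of fibrant objects, \citet{Brown} had
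already shown that every morphism of the homotopy category is represented by a
cocycle. Our subject is the following refinement, due to \citet{Low}.

\begin{thm*}
If $\C$ is a category of fibrant objects, then $\C$ admits a homotopy calculus
of right fractions.
\end{thm*}

The natural approach is to replace a backward arrow in a zigzag by a trivial
fibration and then pull back along it. The replacement has to be made
coherently for all zigzags at once, and Brown's axioms do not provide
functorial factorisations. \citet{Weiss} and \citet[\S 3.6.2]{NSS} work in
settings where functoriality is assumed. \citet{BM} prove a dual result for
Waldhausen categories, with a separate appendix for the non-functorial case.
Low organises the possible replacements into a Grothendieck fibration and shows
that its fibres are weakly contractible. For this he uses a theorem of
Cisinski, which rests on fibrant replacement of diagrams over finite posets.
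\citet[Theorem~3.26]{AC} have recently extended the theorem to
$\infty$-categories of fibrant objects. Their proof also passes through the
essential uniqueness of factorisations, again by way of finite posets.

We avoid the coherence problem altogether. Cut a zigzag just before its inner
backward arrow $w : B \to M$. The first piece is an object of the category
$L(M)$ of zigzags
\[
X \xleftarrow{\ \simeq\ } A_0 \to \cdots \to A_{k-1} \to M ,
\]
and $L$ is a strict functor of $M$, by composition. Removing $w$ from the
zigzag amounts to lifting the first piece along $L(w) : L(B) \to L(M)$. Since
the Grothendieck construction is homotopy invariant, it suffices to show that
each $L(w)$ is a weak homotopy equivalence. This is a statement about
\emph{one} morphism $w$, so one factorisation of $w$ is enough to prove it.

The ingredients are all known. Shortening zigzags by pullback goes back to
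\citet[\S 8]{DK}, and viewing categories of zigzags as Grothendieck
(op)fibrations is a standard device, used for instance by Low and by Arakawa
and Cnossen. The work closest in spirit is that of \citet{Nuiten} and
\citet[\S 7.2]{Cis19}. They compute the hom-spaces of a localisation by showing
that a functor of spans, much like our $L$ for $k = 1$, inverts weak
equivalences, and for categories of fibrant objects they reduce this to trivial
fibrations. They then conclude by the universal property of localisation. What
we add is Proposition~\ref{prop:criterion}: the same kind of invariance, for
all $k$, directly implies the condition of Dwyer and Kan.

\subsection*{Outline}

\begin{itemize}
\item In \S 1, we recall why the Grothendieck construction is homotopy
invariant.
\item In \S 2, we give a criterion for the existence of a homotopy calculus of
right fractions.
\item In \S 3, we check the criterion for categories of fibrant objects, which
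proves the theorem.
\item In \S 4, we deduce the usual descriptions of the hom-spaces by cocycles.
\end{itemize}

\subsection*{Conventions}

Categories are ordinary categories, small with respect to some universe. A
functor is a \textbf{weak homotopy equivalence} if its nerve is one. The proof
of the theorem uses two standard facts about simplicial sets.
\begin{itemize}
\item A natural transformation induces a homotopy between nerves. In
particular, a functor with an adjoint is a weak homotopy equivalence, and a
category with an initial object has a weakly contractible nerve.
\item A morphism of bisimplicial sets that is a weak homotopy equivalence for
each fixed value of one of the two indices induces a weak homotopy equivalence
of diagonals \citep[Theorem~15.11.11]{Hirschhorn}.
\end{itemize}

\section{The Grothendieck construction}

\begin{dfn}
The \textbf{Grothendieck construction} of a functor $F : \I \to \Cat$ is the
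following category $\Gr F$. An object is a pair $(i, x)$ with $i$ in $\I$ and
$x$ in $F(i)$. A morphism $(i, x) \to (j, y)$ is a pair of morphisms
$u : i \to j$ and $g : F(u)(x) \to y$, and composition is given by
$(u', g') \circ (u, g) = (u' u,\ g' \circ F(u')(g))$.

A natural transformation $\alpha : F \Rightarrow G$ induces a functor
$\Gr \alpha : \Gr F \to \Gr G$ sending $(i, x)$ to $(i, \alpha_i(x))$.
\end{dfn}

The next lemma is a well-known consequence of the homotopy colimit theorem of
\citet{Thomason}. For completeness we include a direct argument, which is the
one \citet[\S 1]{Quillen} uses for his Theorem~A.

\begin{lem}
\label{lem:Gr}
If every $\alpha_i : F(i) \to G(i)$ is a weak homotopy equivalence, then so is
$\Gr \alpha : \Gr F \to \Gr G$.
\end{lem}
\begin{proof}
Let $\pi : \Gr F \to \I$ be the projection, and let $D(F)$ be the bisimplicial
set whose $(p, q)$-simplices are the pairs of chains
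\[
e_0 \to \cdots \to e_q \ \text{ in } \Gr F, \qquad
\pi(e_q) \to i_0 \to \cdots \to i_p \ \text{ in } \I .
\]
For fixed $q$, forgetting the second chain is a disjoint union of maps
$\N(\pi(e_q) \downarrow \I) \to \Delta^0$, which are weak homotopy
equivalences. So we have a weak homotopy equivalence
$\operatorname{diag} D(F) \to \N(\Gr F)$, natural in $F$.

For fixed $p$, $D(F)$ is the disjoint union of the nerves
$\N(\pi \downarrow i_0)$ over all chains $i_0 \to \cdots \to i_p$. The functor
$(\pi \downarrow i) \to F(i)$ sending $(j, x, u : j \to i)$ to $F(u)(x)$ is
natural in $F$ and has the right adjoint $y \mapsto (i, y, \id)$. Hence
$D(F) \to D(G)$ is a weak homotopy equivalence for each fixed $p$, and the
claim follows on taking diagonals.
\end{proof}

\section{Zigzags and fractions}

Throughout this section, $\C$ is a \textbf{category with weak equivalences},
i.e.\ a category with a class of morphisms that contains the isomorphisms and
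has the 2-out-of-3 property. We follow the notation of \citet{Low}.

\begin{dfn}
A \textbf{zigzag} of type $[k_0; \ldots; k_n]$ from $X$ to $Y$ is a string of
arrows in $\C$, with left end $X$ and right end $Y$, made of consecutive blocks
of $|k_0|, \ldots, |k_n|$ arrows. The arrows of the $i$-th block point
rightward if $k_i > 0$; they point leftward and are weak equivalences if
$k_i < 0$. These zigzags form a category $\C^{[k_0; \ldots; k_n]}(X, Y)$, whose
morphisms are the natural transformations that are weak equivalences at every
vertex and identities at the two ends.
\end{dfn}

Thus, for $k, l \ge 0$, an object of $\C^{[-1; k; -1; l]}(X, Y)$ is a diagram
\[
\tag{$\ast$}
X \xleftarrow{\ \simeq\ } A_0 \to \cdots \to A_k
\xleftarrow[\ \simeq\ ]{w} B_0 \to \cdots \to B_l = Y ,
\]
and inserting $w = \id$ defines a functor
\[
S : \C^{[-1; k; l]}(X, Y) \to \C^{[-1; k; -1; l]}(X, Y) .
\]

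\begin{dfn}[{\citealp[\S 6]{DK}}]
$\C$ admits a \textbf{homotopy calculus of right fractions} if, for all objects
$X$ and $Y$ and all $k, l \ge 0$, the following are weak homotopy equivalences:
\begin{enumerate}[(i)]
\item the functor $S$;
\item the restriction of $S$ to the full subcategories of zigzags in which
every arrow is a weak equivalence.
\end{enumerate}
\end{dfn}

For an object $X$ and an integer $k \ge 1$, define
\[
L_{X,k} : \C \to \Cat, \qquad L_{X,k}(M) = \C^{[-1; k]}(X, M) ,
\]
where a morphism $M \to M'$ acts on
$X \leftarrow A_0 \to \cdots \to A_{k-1} \to M$ by composition with the last
arrow.

\begin{prop}
\label{prop:criterion}
Suppose that, for all $X$ and all $k \ge 1$, the functor $L_{X,k}$ sends weak
equivalences to weak homotopy equivalences. Then $\C$ admits a homotopy
calculus of right fractions.
\end{prop}
\begin{proof}
(i). Suppose first that $k = 0$. Composing the two leftward arrows of $(\ast)$
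gives a functor $R$ with $R S = \id$. There is a natural transformation
$S R \Rightarrow \id$, given by $w$ at the vertex $A_0$ and by identities
elsewhere. So $S$ is a weak homotopy equivalence.

Now let $k \ge 1$ and $l \ge 0$, and write $L = L_{X,k}$. Let $\T$ be the
category of diagrams
\[
M \xleftarrow[\ \simeq\ ]{w} B_0 \to \cdots \to B_l = Y ,
\]
in which $M$ is allowed to vary; the morphisms are the natural weak
equivalences that are the identity at $B_l$. The vertices $B_0$ and $M$ define
functors $b, m : \T \to \C$, and the arrow $w$ defines a natural weak
equivalence $w : b \Rightarrow m$. By the hypothesis and Lemma~\ref{lem:Gr},
\[
\Gr L w : \Gr L b \to \Gr L m
\]
is a weak homotopy equivalence. We identify its codomain and its domain.

An object of $\Gr L m$ is an object of $\T$ together with a zigzag in $L(M)$,
i.e.\ a diagram $(\ast)$ with $A_k = M$. A morphism is a morphism in $\T$, with
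component $\mu : M \to M'$ say, together with weak equivalences $A_i \to A'_i$
for $i < k$ that form a morphism $L(\mu)(A) \to A'$ in $L(M')$. This is exactly
a morphism of zigzags, so
\[
\Gr L m = \C^{[-1; k; -1; l]}(X, Y) .
\]
In the same way, $\Gr L b$ is the category of diagrams
\[
\begin{tikzcd}[column sep=1.6em]
X & A_0 \arrow[l, "\simeq"'] \arrow[r] & \cdots \arrow[r] &
A_{k-1} \arrow[r] & B_0 \arrow[r] \arrow[d, "w", "\simeq"'] &
\cdots \arrow[r] & B_l = Y \\
& & & & M
\end{tikzcd}
\]
and of natural weak equivalences that are identities at the two ends of the top
row. The functor $\Gr L w$ replaces the arrow $A_{k-1} \to B_0$ by its
composite with $w$.

Let $J : \C^{[-1; k; l]}(X, Y) \to \Gr L b$ be the functor that adjoins
$w = \id_{B_0}$, and let $R$ be the functor that forgets $M$ and $w$. Then
$R J = \id$, and there is a natural transformation $J R \Rightarrow \id$, given
by $w$ at the vertex $M$ and by identities elsewhere. So $J$ is a weak homotopy
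equivalence, and therefore so is $S = (\Gr L w) \circ J$.

\medskip\noindent
(ii). Given a morphism of zigzags, the 2-out-of-3 property shows that an arrow
of its domain is a weak equivalence if and only if the corresponding arrow of
its codomain is. The two subcategories in question are therefore unions of
connected components. The first is the preimage of the second under $S$, so the
claim follows from (i).
\end{proof}

\begin{remark}
The case $l = 0$ needs no separate treatment. There $B_0 = Y$, the category
$\T$ consists of the weak equivalences out of $Y$, and
$\Gr L b = \T \times L(Y)$.
\end{remark}

\section{Categories of fibrant objects}

\begin{dfn}[\citealp{Brown}]
A \textbf{category of fibrant objects} is a category with weak equivalences
$\C$ that has finite products and a class of \textbf{fibrations}, subject to
the axioms below. A \textbf{trivial fibration} is a fibration that is also a
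weak equivalence.
\begin{itemize}
\item Isomorphisms, composites of fibrations, and all morphisms $B \to 1$ are
fibrations.
\item The pullback of a fibration (resp.\ trivial fibration) along any morphism
exists and is a fibration (resp.\ trivial fibration).
\item Every object $B$ has a \textbf{path object}: a factorisation of the
diagonal into a weak equivalence $i : B \to P$ and a fibration
$\langle p_0, p_1 \rangle : P \to B \times B$.
\end{itemize}
\end{dfn}

From now on, $\C$ is a category of fibrant objects. We recall Brown's
factorisation lemma together with his proof.

\begin{lem}[Brown]
\label{lem:factor}
For every morphism $f : A \to B$, there are a trivial fibration $v : E \to A$,
a section $u$ of $v$, and a fibration $p : E \to B$ such that $f = p u$.
\end{lem}
\begin{proof}
Product projections are fibrations, being pullbacks of morphisms to $1$. Choose
a path object $P$ for $B$. Then $p_0$ is a fibration, and it is trivial because
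$p_0 i = \id$. Let $\langle v, p \rangle : E \to A \times B$ be the pullback of
$\langle p_0, p_1 \rangle$ along $f \times \id_B$. This is a fibration, so $p$
is one too. Moreover, $v$ is the pullback of $p_0$ along $f$, so it is a
trivial fibration. Take $u = \langle \id_A, i f \rangle : A \to A \times_B P = E$.
\end{proof}

\begin{lem}
\label{lem:pullback}
Let $X$ be an object, let $k \ge 1$, and let $L = L_{X,k}$. If $v : E \to M$ is
a trivial fibration, then $L(v) : L(E) \to L(M)$ is a weak homotopy
equivalence.
\end{lem}
\begin{proof}
Given a zigzag $A$ in $L(M)$, pull $v$ back along each composite $A_i \to M$ to
obtain the following commutative diagram:
\[
\begin{tikzcd}[column sep=1.6em]
X \arrow[d, equal] &
A_0 \times_M E \arrow[l] \arrow[r] \arrow[d, "\epsilon_0"] &
\cdots \arrow[r] &
A_{k-1} \times_M E \arrow[r] \arrow[d, "\epsilon_{k-1}"] &
E \arrow[d, "v"] \\
X & A_0 \arrow[l, "\simeq"] \arrow[r] & \cdots \arrow[r] &
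A_{k-1} \arrow[r] & M
\end{tikzcd}
\]
The projections $\epsilon_i$ are trivial fibrations, so the top row is an
object $v^* A$ of $L(E)$. For a morphism $A \to A'$ in $L(M)$, the induced
morphisms $A_i \times_M E \to A'_i \times_M E$ are weak equivalences by
2-out-of-3. Thus $v^* : L(M) \to L(E)$ is a functor, and the $\epsilon_i$ form
a natural transformation $L(v) \circ v^* \Rightarrow \id$.

For $A$ in $L(E)$, the composites $A_i \to E$ determine sections
$A_i \to A_i \times_M E$ of the $\epsilon_i$. These are weak equivalences by
2-out-of-3, and they form a natural transformation
$\id \Rightarrow v^* \circ L(v)$. So $v^*$ is a homotopy inverse of $L(v)$.
\end{proof}

\begin{thm}
\label{thm:main}
Every category of fibrant objects admits a homotopy calculus of right
fractions.
\end{thm}
\begin{proof}
We check the hypothesis of Proposition~\ref{prop:criterion} by the argument
known as Ken Brown's lemma. Let $L = L_{X,k}$ with $k \ge 1$, and let $w$ be a
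weak equivalence. Write $w = p u$ with $v u = \id$ as in
Lemma~\ref{lem:factor}. By 2-out-of-3, $u$ is a weak equivalence, so $p$ is a
trivial fibration. By Lemma~\ref{lem:pullback}, $L(v)$ and $L(p)$ are weak
homotopy equivalences. Since $L(v) L(u) = \id$, so is $L(u)$, and hence so is
$L(w) = L(p) L(u)$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:pullback} uses only that all pullbacks of $v$ exist and are weak
equivalences. The theorem therefore holds in any category with weak
equivalences in which such morphisms generate the weak equivalences under the
2-out-of-3 property. This is essentially the setting of \citet{Nuiten}, for
ordinary categories.
\end{remark}

\section{Cocycles}

We finish by recovering the descriptions of the hom-spaces of the hammock
localisation $\LH \C$ found in \citep[Proposition~3.23]{Cis10} and \citep{Low}.
Following Low, call a cocycle $X \leftarrow Z \to Y$ a \textbf{functional
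correspondence} if $Z \to X \times Y$ is a fibration.

\begin{cor}
Let $\K$ be a full subcategory of $\C^{[-1; 1]}(X, Y)$ that contains the
functional correspondences. Then the reduction morphism
$\N \K \to \LH \C(X, Y)$ is a weak homotopy equivalence. In particular, $\K$
may consist of all cocycles, of the cocycles whose left leg is a trivial
fibration, or of the functional correspondences.
\end{cor}
\begin{proof}
By \citep[Proposition~6.2]{DK}, the reduction morphism
$\N \C^{[-1; 1]}(X, Y) \to \LH \C(X, Y)$ is a weak homotopy equivalence
whenever $\C$ admits a homotopy calculus of right fractions. In view of
Theorem~\ref{thm:main}, it remains to compare $\K$ with $\C^{[-1; 1]}(X, Y)$.

Fix one path object $P$ for $X \times Y$. The factorisation
\[
Z \xrightarrow{\ u\ } Z \times_{X \times Y} P \xrightarrow{\ p\ } X \times Y
\]
of Lemma~\ref{lem:factor} is then functorial in $Z$ as an object over
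$X \times Y$. By 2-out-of-3, it sends cocycles to functional correspondences
and morphisms of cocycles to morphisms of cocycles. We obtain a functor
$\C^{[-1; 1]}(X, Y) \to \K$. Since $\K$ is full, $u$ gives a natural
transformation from the identity to each composite of this functor with the
inclusion. Hence the inclusion is a weak homotopy equivalence.
\end{proof}

\end{document}
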